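# Polyharmonic semigroups on infinite metric graphs by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Gregorio and Mugnolo constructed the heat and polyharmonic semigroups on an infinite metric graph as sums over paths, acting on $L^p$, $C_0$ and $BUC$. We give a short proof of their theorem. Each edge function is extended to the real line by reflection, and the path sum becomes ordinary convolution. The semigroup law and the vertex conditions then require no manipulation of paths. We also obtain analyticity without a growth assumption. Finally, we give a short proof of the $p$-independence of the spectrum under uniformly subexponential growth, and show that uniformity cannot be omitted.

## 1. Introduction

### Setting

Let $\mathcal G$ be a connected, locally finite metric graph without loops, with path metric $d$. Each edge gives two oriented *arcs* $e,\bar e$. An arc has an origin $o(e)$, a finite length $\ell_e=\ell_{\bar e}$ and a conductivity $c_e=c_{\bar e}>0$. Our only standing quantitative assumption is
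$$\ell_e\ge \ell>0\quad\text{for all }e.$$
In particular, closed balls are compact. Put $c_v=\sum_{o(e)=v}c_e$.

Points are written $(e,s)=(\bar e,\ell_e-s)$ with $0\le s\le\ell_e$, and $u_e(s)=u(e,s)$. On each edge, the measure $\mu$ is $c_e\,ds$.

Let $X$ be one of $L^p(\mathcal G,\mu)$ with $1\le p\le\infty$, $C_0(\mathcal G)$, or the space $BUC(\mathcal G)$ of bounded uniformly continuous functions. The Laplacian is $\Delta_Xu=u''$. Its domain consists of those $u\in X$ that are edgewise in $W^{2,1}$, have $u''\in X$, and satisfy the *vertex conditions*
$$u\text{ is continuous at }v,\qquad \sum_{o(e)=v}c_e\,u_e'(0)=0\qquad\text{for every vertex }v.$$

A *path* is a sequence of arcs $\gamma=(e_0,\dots,e_n)$ with $n\ge1$ and $o(e_{j+1})=o(\bar e_j)$. Set
$$|\gamma|=\sum_{j<n}\ell_{e_j},\qquad T_\gamma=\prod_{j<n}T_{e_j,e_{j+1}},\qquad T_{e,e'}=\frac{2c_e}{c_{o(e')}}-\delta_{\bar e,e'} .$$
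For an even function $f$ on $\mathbb R$ and points $x,y$ interior to edges, define
$$K_f(x,y)=\frac1{c(x)}\Big(\mathbf 1_{\{x,y\text{ on the same edge}\}}\,f(|x-y|)+\sum_\gamma T_\gamma\, f(|\gamma|+\eta-\xi)\Big).\tag{1}$$
Here $c(x)$ is the conductivity at $x$, and $|x-y|$ is measured along the edge. The sum runs over all paths for which $x=(e_0,\xi)$ and $y=(e_n,\eta)$. The two choices of $e_0$ and the two choices of $e_n$ give the four sums that define this kernel in [BGM, §3]. We write $K_fu=\int K_f(\cdot,y)u(y)\,d\mu(y)$, which is $f*_{\mathcal G}u$ in [BGM].

Fix an integer $m\ge1$ and let
$$k_t(s)=\frac1{2\pi}\int_{\mathbb R}\mathrm e^{is\theta-t\theta^{2m}}\,d\theta .$$
For $m=1$ this is the Gaussian heat kernel.

### Results

**Theorem A.** *Let $X$ be $L^p$ with $1\le p<\infty$, $C_0$ or $BUC$. Let $\zeta\in\mathbb C$, $S_0=I$ and $S_t=\mathrm e^{\zeta t}K_{k_t}$ for $t>0$.*

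1. *$(S_t)$ is a strongly continuous semigroup on $X$. For $u\in X$, the function $w(t)=S_tu$ solves*
$$\partial_tw=-(-\Delta)^mw+\zeta w\quad(t>0),\qquad w(0)=u.$$
*For all $t>0$ and $j\ge0$, the function $\Delta^jw(t)$ belongs to $X$ and satisfies the vertex conditions.*
2. *The semigroup is analytic of angle $\pi/2$, and its generator is $\zeta-(-\Delta_X)^m$.*

For real $V\in L^\infty$, put $H_p=(-\Delta_{L^p})^m+V$. For $X=C_0$ or $BUC$, let $H_X$ be the restriction of $H_\infty$ to $\{u\in X\cap D(H_\infty):H_\infty u\in X\}$.

**Theorem B.** *Suppose that $\inf_ec_e>0$.*

1. *We have $\sigma(H_2)\subset\sigma(H_p)$ for $1\le p\le\infty$. The resolvents of $H_p$ and $H_q$ agree on $L^p\cap L^q$ wherever both exist.*
2. *If $\operatorname{vol}(r):=\sup_x\mu(B(x,r))$ is $O(\mathrm e^{\varepsilon r})$ for every $\varepsilon>0$, then $\sigma(H_X)=\sigma(H_2)\subset\mathbb R$ for every $X$.*

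### Previous work

The path sum for the heat kernel is due to Roth [R] for finite graphs. Cattaneo [C] extended it to infinite equilateral graphs. Kostrykin, Potthoff and Schrader [KPS] treated more general vertex conditions on graphs with finitely many edges, by expanding the resolvent.

Theorem A(1) is the main theorem of Becker, Gregorio and Mugnolo [BGM, Theorem 1], who also assume bounded degrees and edge lengths. Theirs is the only proof I know in that generality. It verifies each property on the series (1).

Theorem B corresponds to [BGM, Theorem 3] and the spectral assertion of [BGM, Corollary 4.2]. Their proof uses ultracontractivity, a Combes–Thomas estimate and sun duals. Earlier results of this kind include [HV, St, KV, BHK].

Extension by reflection is the classical method of images. For equilateral graphs, the recursion (4) below appears in the d'Alembert formula of Kopytin and of Lenz and Pankrashkin; see [LP, §1]. Bobrowski [Bo] uses images to prove generation theorems. Engel and Kramar Fijavž [EK] obtain cosine families on $L^p$ for graphs with finitely many edges. The truncation argument in §4 goes back to Hulanicki [H] and Barnes [Ba], and the proof of B(1) follows an idea of Hempel and Voigt [HV]. No result from these papers is assumed below.

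### What is new

The contribution is the proof of Theorem A(1), which is complete at the end of §3.1. It rests on one identity: *the reflected extension of $K_fu$ is the convolution of $f$ with the reflected extension of $u$.*

| Step | In [BGM] | Here |
|---|---|---|
| Semigroup law | Matching and cancelling sixteen products of path sums | Associativity of convolution on $\mathbb R$ |
| Vertex conditions | Resumming the kernel and its derivative at a vertex | Putting $s=0$ in a reflection identity and its derivative |
| Strong continuity | A conservation lemma and estimates of path sums | Continuity of translations |

The proof needs no upper bound on degrees or lengths. It also gives A(2) without a growth assumption. Outside $L^2$, [BGM, Theorem 4] obtains analyticity, and the generator for $m\ge2$, only under such an assumption.

Theorem B differs from the printed statement of [BGM, Theorem 3] in two respects, and §5 shows that neither change can be dropped. First, [BGM] imposes subexponential growth about one fixed vertex. The conclusion is false under that hypothesis, so we impose it uniformly. Second, B(1) needs no volume bound, but it fails without a condition on the conductivities. The other results of [BGM] are not discussed here.

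## 2. Unfolding

For a vector $z=(z_e)$ indexed by arcs, define
$$(Pz)_e=\frac1{c_{o(e)}}\sum_{o(e')=o(e)}c_{e'}z_{e'},\qquad R=2P-I .$$
The averaging operator $P$ is a projection. By Jensen's inequality it is a contraction on $\ell^p$ with weights $c_e$. Hence $R^2=I$, and both $R$ and its entrywise absolute value have norm at most $3$.

An *unfolding* of a function $u$ on $\mathcal G$ is a family $U=(U_e)$ of functions on $\mathbb R$ such that $U_e=u_e$ on $[0,\ell_e]$ and
$$U_{\bar e}(s)=U_e(\ell_e-s),\qquad U(-s)=RU(s)\qquad\text{for a.e. }s\in\mathbb R.\tag{2}$$
We use two immediate observations.

**(a)** *Convolution with an even function preserves (2).* It commutes with reflections of $\mathbb R$ and with finite linear combinations.

**(b)** *A function with a $C^1$ unfolding satisfies the vertex conditions.* At $s=0$, (2) gives $RU(0)=U(0)$ and $RU'(0)=-U'(0)$. These say $PU(0)=U(0)$ and $PU'(0)=0$, which are exactly the two vertex conditions.

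Put $a=\ell^{-1}\log3$ and
$$\|U\|_{p,r}=\Big(\sum_ec_e\int_{-r}^{\ell_e+r}|U_e|^p\Big)^{1/p},\qquad \|f\|_{(b)}=\int_{\mathbb R}|f(s)|\,\mathrm e^{b|s|}\,ds,$$
with the unweighted supremum when $p=\infty$. The even functions with $\|f\|_{(a)}<\infty$ form a Banach algebra $\mathcal A$ under convolution.

**Lemma 1.** *Each $u\in L^p$, $1\le p\le\infty$, has a unique unfolding $U$, and*
$$\|U\|_{p,r}\le18\,\mathrm e^{ar}\|u\|_p\qquad(r\ge0).\tag{3}$$

*Proof.* The relations (2) force
$$U_e(\ell_e+s)=U_{\bar e}(-s)=(RU(s))_{\bar e}\qquad(s>0).\tag{4}$$
Since $\ell_e\ge\ell$, this determines $U$ on $(0,n\ell)$ by induction on $n$, and then on $(-\infty,0)$.

Conversely, define $U$ in this way. The first relation of (2) holds on $[0,\ell_e]$ because $u$ is a function on $\mathcal G$, and elsewhere by (4). The second holds for $s>0$ by (4), and for $s<0$ because $R^2=I$.

Define $N(r)$ like $\|U\|_{p,r}$, but integrating over $(0,\ell_e+r)$. Then $N(0)\le2\|u\|_p$, and (4) gives
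$$N(r+\ell)\le N(0)+3N(r).$$
Thus $N(n\ell)\le3^{n+1}\|u\|_p$, and so $N(r)\le9\mathrm e^{ar}\|u\|_p$. The first relation of (2) gives $\|U\|_{p,r}\le2N(r)$. ∎

Let $K_f^\#$ be the kernel obtained by replacing every term of (1) by its absolute value.

**Lemma 2.** *Let $f,g\in\mathcal A$, and let $u\in L^p$, $1\le p\le\infty$, have unfolding $U$.*

1. *$K_f^\#$ and $K_f$ have norm at most $18\|f\|_{(a)}$ on $L^p$.*
2. *The unfolding of $K_fu$ is $f*U$. Consequently $K_fK_g=K_{f*g}$.*
3. *$K_f$ maps $L^\infty$ into $BUC$, and maps bounded functions vanishing at infinity into $C_0$.*

*Proof.* By Minkowski's inequality and (3),
$$\|f*U\|_{p,r}\le\int|f(s)|\,\|U\|_{p,r+|s|}\,ds\le18\,\mathrm e^{ar}\|f\|_{(a)}\|u\|_p .\tag{5}$$
This estimate does not require $f$ to be even.

For $o(e')=o(\bar e)$, the matrix entry $R_{\bar e,e'}$ equals $(c_{e'}/c_e)T_{e,e'}$. Extend each $u_e$ by zero. Iterating (4) gives the locally finite sum
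$$U_e(s)=\sum_{\gamma=(e,e_1,\dots,e_n)}\frac{c_{e_n}}{c_e}\,T_\gamma\,u_{e_n}(s-|\gamma|)\qquad(s>\ell_e).\tag{6}$$
For $0<\xi<\ell_e$, the evenness of $f$ and the first relation of (2) give
$$(f*U_e)(\xi)=\int_0^{\ell_e}f(s-\xi)u_e(s)\,ds+\int_{\ell_e}^\infty f(s-\xi)U_e(s)\,ds+\int_{\ell_e}^\infty f\big(s-(\ell_e-\xi)\big)U_{\bar e}(s)\,ds .$$
Insert (6) and substitute $s=|\gamma|+\eta$. The three integrals become the contributions to $K_fu(e,\xi)$ of the first term of (1), of the paths starting with $e$, and of the paths starting with $\bar e$.

To justify the interchange of sums and integrals, first run this calculation with $u$, $f$ and the entries of $R$ replaced by their absolute values, defining $U$ by (4). The estimates (3) and (5) remain valid, since they use only (4), the first relation of (2), and the norm bound $3$. This proves (1) of the lemma and allows the use of Fubini's theorem.

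Hence $f*U$ extends $K_fu$, and by (a) it is the unfolding. The identity $f*(g*U)=(f*g)*U$ completes part (2).

For part (3), density and part (1) allow us to assume $f\in C_c^\infty$. Then $K_fu$ is continuous by (b). Its derivative is bounded, by (5) applied to $f'$, so $K_fu\in BUC$. Every argument of $f$ in the kernel (1) is the length of a route from $x$ to $y$, and so is at least $d(x,y)$. Thus $K_f$ preserves compactness of support. The last assertion follows by uniform approximation. ∎

## 3. Proof of Theorem A

We may assume $\zeta=0$. The formula for $k_z$ makes sense for $\operatorname{Re}z>0$. Moving the line of integration to $\mathbb R\pm ib$ gives
$$|k_z^{(j)}(s)|\le C_{j,b}\,\mathrm e^{-b|s|}\qquad\text{for all }j,b\ge0,\tag{7}$$
locally uniformly in $z$. Hence $z\mapsto k_z\in\mathcal A$ is holomorphic. The Fourier representation also gives
$$k_z*k_{z'}=k_{z+z'},\quad \partial_zk_z=-(-\partial_s^2)^mk_z,\quad \int k_z=1,\quad k_{tz}(s)=t^{-\frac1{2m}}k_z\big(t^{-\frac1{2m}}s\big)\ \ (t>0).$$

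### 3.1. Part (1)

By Lemma 2, $S_t$ is bounded on $X$ and $S_tS_{t'}=S_{t+t'}$.

Let $u\in X$ have unfolding $U$, and take $p=\infty$ if $X$ is $C_0$ or $BUC$. The unfolding of $w(t)$ is $k_t*U$, which is smooth by (3) and (7). Its derivative of order $2j$ is $k_t^{(2j)}*U$. Therefore
$$\Delta^jw(t)=K_{k_t^{(2j)}}u\in X,$$
and this function satisfies the vertex conditions by (b). Moreover,
$$\partial_tw=K_{\partial_tk_t}u=-(-\Delta)^mw .$$

It remains to prove strong continuity at $0$. Put $\delta(h)=\|U(\cdot-h)-U\|_{p,0}$. By (3), $\delta(h)\le36\,\mathrm e^{a|h|}\|u\|_p$. Also $\delta(h)\to0$ as $h\to0$:

* If $p<\infty$, each term in the sum over $e$ tends to zero by continuity of translations. For $|h|\le1$, the terms are dominated by those of the convergent sum $2^p\|U\|_{p,1}^p$.
* If $u\in BUC$ has modulus of continuity $\epsilon$, then $RU(0)=U(0)$. So $U(-s)-U(0)=R\,(U(s)-U(0))$ has supremum norm at most $3\epsilon(s)$ for $0<s<\ell$. Applying this at both ends of each edge gives $\delta(h)\le4\epsilon(|h|)$ for $|h|<\ell$.

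By scaling and dominated convergence,
$$\|S_tu-u\|_p\le\int|k_1(s)|\,\delta\big(t^{1/(2m)}s\big)\,ds\longrightarrow0\qquad(t\downarrow0).\tag{8}$$
This proves Theorem A(1). ∎

### 3.2. Part (2)

The operators $S_z=K_{k_z}$ form a holomorphic semigroup on $\operatorname{Re}z>0$. Estimate (8) holds for $S_{tz}$ with $k_z$ in place of $k_1$. By (7), the convergence is uniform for $z$ in compact sets. This is analyticity of angle $\pi/2$.

To identify the generator, we compute a resolvent.

**Lemma 3.** *For large $\omega>0$, the real even function $g_\omega$ with Fourier transform $(\omega+\theta^{2m})^{-1}$ belongs to $\mathcal A$, and*
$$\big(\omega+(-\Delta_X)^m\big)^{-1}=K_{g_\omega}$$
*on every $X$, including $L^\infty$. Moreover, $\|g_\omega\|_{(a+1)}\to0$ as $\omega\to\infty$.*

*Proof.* Let $\operatorname{Re}\kappa>a$ and $\varphi_\kappa(s)=\mathrm e^{-\kappa|s|}/(2\kappa)$. For $u\in X$, the family $W=\varphi_\kappa*U$ is locally in $W^{2,1}$ and solves $\kappa^2W-W''=U$. By Lemma 2 and (b), $K_{\varphi_\kappa}$ is a right inverse of $\kappa^2-\Delta_X$.

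For injectivity, suppose $\Delta_Xu=\kappa^2u$. Continue each $u_e$ analytically to $\mathbb R$:
$$U(s)=\cosh(\kappa s)\,U(0)+\kappa^{-1}\sinh(\kappa s)\,U'(0).$$
The first relation of (2) holds by analytic continuation, and the second by the vertex conditions. So $U$ is the unfolding of $u$. Since $\operatorname{Re}\kappa>a$, the bound (3) forces $U=0$. Thus $(\kappa^2-\Delta_X)^{-1}=K_{\varphi_\kappa}$.

Since $1+\theta^{2m}$ has no real zeros, we can write
$$\omega+\theta^{2m}=\prod_{j=1}^m(\kappa_j^2+\theta^2),\qquad \kappa_j=\omega^{1/(2m)}\alpha_j,\quad\operatorname{Re}\alpha_j>0,$$
with $\alpha_j$ independent of $\omega$. Then $g_\omega=\varphi_{\kappa_1}*\dots*\varphi_{\kappa_m}$ and $\omega+(-\Delta_X)^m=\prod_j(\kappa_j^2-\Delta_X)$. The claims follow from Lemma 2 and the formula $\|\varphi_\kappa\|_{(b)}=|\kappa|^{-1}(\operatorname{Re}\kappa-b)^{-1}$. ∎

By scaling, $\|k_t\|_{(a)}\le\|k_1\|_{(a)}$ for $t\le1$, so $\|k_t\|_{(a)}$ grows at most exponentially. For large $\omega$, the integral $\int_0^\infty \mathrm e^{-\omega t}k_t\,dt$ therefore converges in $\mathcal A$. Taking Fourier transforms shows that it equals $g_\omega$. The resolvent of the generator at $\omega$ is thus $K_{g_\omega}$, and Lemma 3 identifies the generator. ∎

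## 4. Proof of Theorem B

### Reduction to a bounded operator

Kernels on $\mathcal G\times\mathcal G$ with finite norm
$$\|B\|_*=\operatorname*{ess\,sup}_x\int|B(x,y)|\,\mathrm e^{d(x,y)}\,d\mu(y)$$
form a Banach algebra under composition. By Schur's test, a symmetric kernel has norm at most $\operatorname{ess\,sup}_x\int|B(x,y)|\,d\mu(y)$ on every $L^p$.

The kernel $K_f$ is symmetric, because reversing a path preserves both $T_\gamma/c_{e_0}$ and the argument of $f$. That argument is at least $d(x,y)$. Applying Lemma 2(1) to $f(s)\mathrm e^{|s|}$ and the constant function $1$ therefore gives $\|K_f\|_*\le18\|f\|_{(a+1)}$.

By Lemma 3 we can fix $\omega$ so that $K=K_{g_\omega}$ satisfies $\|K\|_*\|V\|_\infty<1$. Then
$$G=\sum_{n\ge0}K(-VK)^n$$
has a real symmetric kernel with $\|G\|_*<\infty$. It preserves $C_0$ and $BUC$ by Lemma 2(3). Its realization on each $X$ is $G_X=(\omega+H_X)^{-1}$, and $G_2$ is self-adjoint.

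On an interval $J$ of length $\ell$ we have $\|u\|_{L^\infty(J)}\le C(\|u\|_{L^p(J)}+\|u''\|_{L^p(J)})$. Since $\inf c_e>0$, it follows that $D(\Delta_{L^p})\subset L^\infty$. By the closed graph theorem,
$$G:L^p\to L^\infty\quad\text{is bounded.}\tag{9}$$

For $z\ne-\omega$ and $\lambda=(\omega+z)^{-1}$, we have $H_X-z=\lambda^{-1}(\lambda-G_X)G_X^{-1}$. So it suffices to prove the assertions for $G$, at points $\lambda\ne0$.

### Part (1)

Let $p\le q$, $\lambda\in\rho(G_p)\cap\rho(G_q)$ and $f\in L^p\cap L^q$. The function $u=(\lambda-G_p)^{-1}f$ satisfies $u=\lambda^{-1}(f+Gu)$, so $u\in L^q$ by (9). Hence $u=(\lambda-G_q)^{-1}f$. This proves consistency.

For conjugate exponents $p,p'$, symmetry gives $\rho(G_p)=\rho(G_{p'})$. For $\lambda\neq0$ in this set, the two resolvents are consistent. By the Riesz–Thorin theorem they define a bounded operator on $L^2$. This operator is a two-sided inverse of $\lambda-G$ on the dense subspace $L^p\cap L^{p'}$, hence on $L^2$. So $\lambda\in\rho(G_2)$.

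### Part (2)

Let $0\ne\lambda\notin\sigma(G_2)$. By Weierstrass's theorem, approximate $(\lambda-s)^{-1}$ uniformly on $\sigma(G_2)\subset\mathbb R$ by a polynomial $Q_0$. For a close enough approximation,
$$Q(s)=\frac s\lambda\big(1-(\lambda-s)Q_0(s)\big)$$
satisfies $Q(0)=0$, $Q(\lambda)=1$ and $|Q|<1$ on $\sigma(G_2)$.

The operator $B=Q(G)$ has a symmetric kernel, with $\|B\|_*<\infty$ and $\|B\|_{2\to2}<1$. By (9), $\|B\|_{2\to\infty}<\infty$. Choose $M>0$ with $\mathrm e^M>\|B\|_*$. Split the Schur integral of $B^n$ at $d(x,y)=Mn$. On the inner part, use Cauchy–Schwarz and $\operatorname{ess\,sup}_x\|B^n(x,\cdot)\|_2=\|B^n\|_{2\to\infty}$. For every $X$ this gives
$$\|B^n\|_{X\to X}\le\operatorname{vol}(Mn)^{1/2}\,\|B\|_{2\to\infty}\|B\|_{2\to2}^{\,n-1}+\mathrm e^{-Mn}\|B\|_*^n\longrightarrow0 .$$
Thus $Q(\lambda)=1\notin\sigma(Q(G_X))$, and so $\lambda\notin\sigma(G_X)$. Together with part (1), this settles the spaces $L^p$.

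It remains to prove the reverse inclusion for $X=C_0$ or $BUC$. We now know that $\sigma(G_1)$ is real. Each of its points is therefore a boundary point, and hence an approximate eigenvalue of $G_1$. The space $L^1$ embeds isometrically in $X^*$, and $G_X^*$ acts on it as $G_1$. Consequently $\sigma(G_1)\subset\sigma(G_X^*)=\sigma(G_X)$. ∎

## 5. The hypotheses of Theorem B

In both examples $m=1$, $V=0$, and all edges have length $1$.

**Example 1: growth about one vertex is not enough.** Take the half-line with vertices $0,1,2,\dots$. For each $n\ge1$, attach a binary tree of depth $n$ by its root at the vertex $2^n$. Give all edges conductivity $1$. Degrees are at most $4$, and $B(0,r)$ contains at most $5r$ edges. So [BGM, Assumption 1] holds.

Let $1\le p<\infty$ with $p\ne2$, and put $\beta=i\,2^{-1/p}$. Choose $k\in\mathbb C$ with
$$3\cos k=2\beta+\beta^{-1}=i\,(2^{1-1/p}-2^{1/p}).$$
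Since $\cos k$ is not real, neither is $k^2$. Define
$$\phi(j+s)=\beta^j\big(\sin (k(1-s))+\beta\sin (ks)\big)\qquad(j=0,1,\dots,\ \ 0\le s\le1).$$
This function is continuous and solves $-\phi''=k^2\phi$ between integers. The choice of k gives $\phi'(j-)=2\phi'(j+)$. As a function of the depth, $\phi$ therefore satisfies the vertex conditions inside each tree.

Since $2|\beta|^p=1$, every level of a tree contributes the same positive amount to $\int|\phi|^p\,d\mu$. Cut $\phi$ off smoothly inside the first and last levels of the $n$th tree, using fixed profiles. This gives $u_n\in D(H_p)$ with
$$\|u_n\|_p\to\infty,\qquad \|(H_p-k^2)u_n\|_p=O(1).$$
Hence $\sigma(H_p)$ contains the non-real point $k^2$, and differs from $\sigma(H_2)$. Beckus and Eliaz [BE, Proposition 2.3] use non-uniform growth for a related phenomenon on discrete graphs.

**Example 2: B(1) fails for arbitrary conductivities.** This example is modelled on that of Arendt [A, §3]. Let $\mathcal G=\mathbb R$, with vertex set $\mathbb Z$ and conductivity $4^n$ on $(n,n+1)$. Put $z=\pi^2/4$, and let $\phi\neq0$ solve $-\phi''=z\phi$ with the vertex conditions.

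Crossing one edge and then one vertex acts on $(\phi,2\phi'/\pi)$ by $(A,B)\mapsto(B,-A/4)$. Hence $\phi(x+2)=-\phi(x)/4$. All intervals $[2n,2n+2]$ then carry the same $L^2(\mu)$ mass. Cutting off as in Example 1 gives $z\in\sigma(H_2)$.

No such $\phi$ lies in $L^1(\mu)$, so $H_1-z$ is injective. For $y\notin\mathbb Z$, let $\phi_y$ be the solution with $\phi_y(y)=0$ and $\phi_y'(y)=1$. Then $|\phi_y(x)|+|\phi_y'(x)|\le C\,2^{y-x}$. For $f\in L^1(\mu)$, the function
$$u(x)=\int_x^\infty\phi_y(x)f(y)\,dy$$
satisfies the vertex conditions and $-u''-zu=f$. Since $\int_{-\infty}^y2^{y-x}4^x\,dx=4^y/\log2$, we have $\|u\|_1\le C'\|f\|_1$. Thus $z\notin\sigma(H_1)$.
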